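\documentclass[twocolumn]{jpsj2}

\title{On Vector Chiral Long-Range Order for the $S=1/2$ Zigzag Spin Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{We prove that the $S=1/2$ zigzag XXZ chain has vector chiral long-range order in an open region of the couplings and the magnetic field, which adjoins the point $J_2/J_1=1/2$, $\Delta=-1/2$.
The order parameter and the boundary of the region are obtained in closed form, to leading order in the distance from this point.
At zero field the region is asymptotically $0<\Delta+1/2<J_2/J_1-1/2$.
For larger $\Delta$ the order is induced by a field, and the limiting order parameter jumps at the critical field.
The proof uses neither a spectral gap nor reflection positivity.}

\kword{zigzag chains, vector chirality, long-range order, domain wall, rigorous results}

\begin{document}
\maketitle

\section{introduction}

In the $S=1/2$ zigzag chain, the handedness of the classical helix is expected to survive the quantum fluctuation.
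This vector chiral order was predicted by bosonization for the XY chain\cite{nersesyan} and for the Heisenberg chain in a field,\cite{kv} and was supported by numerical correlation functions.\cite{hkk,mcculloch}
Okunishi\cite{okunishi} then computed the order parameter itself with the density matrix renormalization group.
He found a cusp of the energy as a function of a phase modulation, and observed that the order seems to vanish discontinuously in a field.
Later numerical and field-theoretical studies refined the phase diagrams,\cite{hmfk,furukawa} and dilute-gas theories treated the vicinity of saturation.\cite{dilute,stolpp}
To our knowledge, however, the order has not been proved in any open set of parameters of the $S=1/2$ chain.

We consider the Hamiltonian
\begin{align}
{\cal H}={}&\sum_{r=1,2}J_r\sum_n[S^x_nS^x_{n+r}+S^y_nS^y_{n+r}+\Delta S^z_nS^z_{n+r}]\nonumber\\
&-h\sum_nS^z_n \label{ham}
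\end{align}
and the chirality $\hat\kappa_n=[\vec S_n\times\vec S_{n+1}]_z$.
A ground state of the infinite chain means a translation-invariant state of minimal energy per site.
This includes all translation-averaged limits of ground states of open or periodic chains.
The order parameter $\kappa_1$ is the maximum of $\langle\hat\kappa_n\rangle$ over the ground states.
Under the modulation $S^+_nS^-_{n+1}\to e^{i\phi}S^+_nS^-_{n+1}$ of Ref.~[\cite{okunishi}], the usual concavity argument gives the energy per site as
\begin{equation}
E(\phi)=E(0)-J_1\kappa_1|\phi|+o(\phi). \label{cusp}
\end{equation}

The closest exact results concern the highly degenerate point $J_2/J_1=1/2$, $\Delta=-1/2$, $h=0$.\cite{gerhardt,pal}
It belongs to a family with exact canted spiral ground states, found by Batista.\cite{batista}
Batista and Somma\cite{bs} showed that the spirals are degenerate with a continuum of anyon condensates, and the dimer state has the same energy.
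Thus no chirality is selected at this point.
Its neighborhood has been studied numerically,\cite{somma} but the perturbation theory for gapped ground states does not apply there.

In this paper we control this neighborhood rigorously.
We put
\begin{equation}
J_1=2,\quad J_2=1+\delta,\quad \Delta=-\tfrac12+t\delta,\quad h=g\delta
\end{equation}
with $\delta,t>0$, and define $m_0=g/(6t)$,
\begin{align}
\kappa_0&=\frac{\sqrt3}{2}\Big(\frac14-m_0^2\Big),\\
g_c(t)&=\begin{cases}\sqrt{3t(t-1/2)},&\frac12\le t\le\frac{25}{44},\\[2pt]
15t-6\sqrt{t(1+4t)},&t\ge\frac{25}{44}.\end{cases}\label{gc}
\end{align}

\medskip\noindent
{\bf Theorem.} {\it
(a) Let $|g|<3t$, and also $|g|>g_c(t)$ if $t\ge1/2$.
Then, as $\delta\to0$, $\kappa_1\to\kappa_0$ and
\begin{equation}
\lim_{L\to\infty}\Big\langle\Big(\frac1L\sum_{n=1}^L\hat\kappa_n\Big)^2\Big\rangle\to\kappa_0^2, \label{lro}
\end{equation}
uniformly over the ground states and over compact sets of such $(t,g)$.
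In particular, at every sufficiently small fixed $\delta$, all ground states have chiral long-range order and $E(\phi)$ has a cusp.

(b) If $|g|\ge3t$, or if $t>1/2$ and $|g|<g_c(t)$, then $\kappa_1\to0$ as $\delta\to0$.}
\medskip

In \S2 we collect the algebraic properties of the degenerate point.
In \S3 we solve the first-order energy problem with an error bound, which gives eq.~(\ref{gc}) and part (b).
In \S4 we show that a chiral domain wall costs at least an energy of order $\delta^{1/2}$, however long the chain is, and deduce part (a).
The scope of the result is discussed in \S5.

\section{chirality and zero-energy states}

Below, $\delta$ is small, and $c,C$ are positive constants independent of $\delta$, of the lengths and of the state.
In case (a) they can be chosen locally uniformly in $(t,g)$.
Mixed states are purified, so that a state is a unit vector $\psi$.

\subsection{projector form}

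We write $u,d$ for up and down spins.
On the triangle $(n,n+1,n+2)$, let $W_n$ project onto the span of $|uud\rangle+|udu\rangle+|duu\rangle$ and its spin flip.
Let $F_n$ project onto the span of $|uuu\rangle$ and $|ddd\rangle$.
With $q_{ij}=S^x_iS^x_j+S^y_iS^y_j-\frac12S^z_iS^z_j+\frac18$, the sums over the three bonds of the triangle are $\sum q_{ij}=\frac32W_n$ and $\sum S^z_iS^z_j=F_n-\frac14$.
Up to a constant, eq.~(\ref{ham}) is therefore $\sum_nH_n$ with
\begin{align}
H_n={}&\tfrac32W_n+t\delta^2S^z_nS^z_{n+2}\nonumber\\
&+\delta[q_{n,n+2}+t(F_n-\tfrac14)-gS^z_{n+1}-{\cal E}_*].
\end{align}
The constant ${\cal E}_*(t,g)$ will be fixed in \S3.2.
Note that $\|H_n-\frac32W_n\|\le C\delta$.

For an interval $I$ of $|I|$ sites we put ${\cal H}_I=\sum H_n$ and ${\cal W}_I=\sum\langle W_n\rangle$, where the sums run over the triangles contained in $I$.
Let $E_L$ be the lowest eigenvalue of ${\cal H}_I$ for $|I|=L$, and let $e_0=\lim E_L/L$.

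\subsection{exchange relations}

A word in $u,d$, placed on consecutive sites, will also denote the corresponding amplitude of $\psi$.
This amplitude is a vector in the space of the remaining spins.
Then $W_n\psi=0$ reads
\begin{equation}
uud+udu+duu=0,\quad udd+dud+ddu=0. \label{rel}
\end{equation}
Subtracting these relations on two adjacent triangles, we obtain
\begin{equation}
uuud=duuu,\quad uddd=dddu,\quad uddu=duud. \label{exch}
\end{equation}
Put $\omega=e^{2\pi i/3}$, $z=ud-\omega\,du$ and $\bar z=ud-\bar\omega\,du$.
Equation (\ref{rel}) can also be written as
\begin{equation}
uz=\bar\omega\,zu,\qquad dz=\omega\,zd, \label{zmove}
\end{equation}
or as the same relations with $z,\omega$ replaced by $\bar z,\bar\omega$.
For a general $\psi$, these relations hold with an error of norm at most $C\sum\|W_n\psi\|$, summed over the one or two triangles involved.

Let $O,O'$ be Hermitian operators on at most five consecutive sites.
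We write $O\simeq O'$ if their expectation values agree whenever eq.~(\ref{rel}) holds on these sites.
Their averages over $N$ translates inside $I$ then satisfy
\begin{equation}
\begin{split}
|\langle\bar O-\bar O'\rangle|^2&\le C{\cal W}_I/N,\\
\|(\bar O-\bar O')\psi\|^2&\le C({\cal W}_I+1)/N.
\end{split}\label{null}
\end{equation}
Indeed, $O-O'=\Pi A+A^\dagger\Pi$, where $A$ is bounded and $\Pi\le C\sum W_n$ projects off the common kernel of the $W_n$.
The first bound follows at once.
For the second, we use $A_i^\dagger\Pi_i\Pi_jA_j=\Pi_jA_i^\dagger A_j\Pi_i$ for disjoint translates, and note that only $O(N)$ pairs overlap.

Using eq.~(\ref{rel}) to eliminate the cross terms of the three amplitudes, we find
\begin{equation}
q_{n,n+2}\simeq V_n. \label{qV}
\end{equation}
Here $V_n$ is diagonal.
It equals $\frac12$ on $udu$ and $dud$, zero on $uuu$ and $ddd$, and $-\frac14$ on the other four words.

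\subsection{chirality operator}

On the bond $(n,n+1)$ we define $P^-_n=z^\dagger z$ and $P^+_n=\bar z^\dagger\bar z$, so that $P^+_n-P^-_n=2\sqrt3\,\hat\kappa_n$.
In the same way as for eq.~(\ref{qV}),
\begin{equation}
P^+_n+P^-_n\simeq1-\tfrac12(F_{n-1}+F_n),\quad \hat\kappa_n\simeq\hat\kappa_{n+1}. \label{Psum}
\end{equation}
By eq.~(\ref{zmove}), moving $z$ or $\bar z$ by one site only multiplies the amplitudes by phases, up to the stated error.
Hence, for bonds in $I$ with $j\ge i+2$,
\begin{equation}
\big|\langle P^\pm_iP^\mp_j\rangle^{1/2}-\langle P^\pm_iP^\mp_{i+2}\rangle^{1/2}\big|^2\le C|I|{\cal W}_I. \label{Pmove}
\end{equation}
The coexistence of the two chiralities is thus measured by $U_n=P^+_nP^-_{n+2}+P^-_nP^+_{n+2}$.

This operator has a diagonal equivalent.
Equation (\ref{rel}) gives $z\bar z=\bar zz=-(uudd+uddu+dduu)$.
Put $a_1=uuddu$, $a_2=udduu$ and $a_3=dduuu$.
Then $ududu=-a_1-a_2$, $duduu=-a_2-a_3$ and $uudud=-a_3-a_1$.
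Since $|\sum a_i|^2=\sum_{i<j}|a_i+a_j|^2-\sum|a_i|^2$, we get
\begin{equation}
U_n\simeq2U'_n. \label{Udiag}
\end{equation}
The diagonal operator $U'_n$ equals $+1$ on $ududu$, $duduu$, $uudud$ and $-1$ on $uuddu$, $udduu$, $dduuu$.
It takes the same values on the spin-flipped words, and vanishes otherwise.

We call the pairs of sites $(2i,2i+1)$ cells.
For an interval $I$ made of cells, let $K_I$ and $p^\pm$ be the averages of $\hat\kappa_{2i}$ and $P^\pm_{2i}$ over its cells.
All the $K_I$ commute with each other, and
\begin{equation}
12K_I^2=(p^++p^-)^2-2(p^+p^-+p^-p^+). \label{K2}
\end{equation}

\section{ground-state energy in magnetic field}

\subsection{random walk representation}

Let $b=\lceil\delta^{-1/3}\rceil$, and let $B$ be a block with $b\le|B|\le2b$.
We read a configuration of $B$ as a walk on $Z_3$ starting from the height 0, in which $u$ raises the height by one and $d$ lowers it.
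We close the walk by appending at most two letters.
For a word $w$ of at most six letters, let $[w]_k$ be the frequency, counted cyclically, with which $w$ occurs starting from the height $k$.
We put $[w]=\sum_k[w]_k$, and denote the frequency of the height $k$ by $\pi_k$.
These numbers form a point of the compact set ${\cal N}$ of frequencies of stationary walks, on which $\pi_k\le1/2$.
Functions on ${\cal N}$ are regarded as diagonal operators.

We use five loops.
Two of them are $uuu$ and $ddd$, which may start from any height.
The other three are the round trips $r_k$ on the edges $\{k,k+1\}$, spelled $ud$ from the height $k$ and $du$ from the height $k+1$.
Their weights are
\begin{equation}
\xi=[uuu],\quad\eta=[ddd],\quad R_k=\frac{[ud]_k+[du]_{k+1}}{\pi_k+\pi_{k+1}},
\end{equation}
which are Lipschitz functions on ${\cal N}$.

Equation (\ref{exch}) says that a loop can be moved along the walk without changing the amplitude.
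This is the Markov exchangeability studied by Diaconis and Freedman,\cite{df} of which we need a quantitative form.
Consider the polynomials
\begin{equation}
[wrw']_k\,\pi_j-[ww']_k\,[r]_j, \label{gen}
\end{equation}
where $r$ is a loop and $j$ is a height from which it can start.
We write $f\equiv f'$ if $f-f'$ is a sum of such polynomials multiplied by Lipschitz functions.
We claim that, in any state, $f\equiv f'$ implies
\begin{equation}
|\langle f-f'\rangle|\le C\theta,\qquad\theta=b^{-1}+(b{\cal W}_B)^{1/2}. \label{ideal}
\end{equation}

To prove this, let $\tau$ be a word of length $|B|-|r|$, and let $\tau_s$ be obtained by inserting $r$ at a position $s$ of admissible height.
The next admissible position is at most two letters away.
The two insertions either give the same word, or differ by one exchange in eq.~(\ref{exch}).
For $r=ud$, for example, the three cases are $ud\cdot u=u\cdot du$, $ud\cdot du\to du\cdot ud$ and $ud\cdot dd\to dd\cdot du$.
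Since $\tau\mapsto\tau_s$ is injective for each $s$, the Schwarz inequality along the path gives
\begin{equation}
\sum_\tau\|\psi(\tau_s)-\psi(\tau_{s'})\|^2\le Cb{\cal W}_B,
\end{equation}
where the sum is over the $\tau$ admitting both $s$ and $s'$.
The probabilities of $\tau_s$ and $\tau_{s'}$ thus differ by at most $C(b{\cal W}_B)^{1/2}$ in total.

Now multiply eq.~(\ref{gen}) by a Lipschitz function, and write each product of frequencies as an average over two positions.
Overlapping positions and the closing letters contribute $O(1/b)$.
The remaining terms of the two products are matched by $\tau_s\leftrightarrow\tau_{s'}$.
Moving a loop preserves the heights of the other letters, so the multiplier changes by $O(1/b)$.
This proves eq.~(\ref{ideal}).

Summing eq.~(\ref{gen}) over $j$ gives a simple rule: modulo $\equiv$, deleting a loop from a word factors out its weight.
Let $F=\xi+\eta$, $Z=2+F$ and $m=([u]-[d])/2$, and let $v$ be the frequency average of $V_n$.
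Let $s_1,s_2,s_3$ be the elementary symmetric polynomials of $R_0,R_1,R_2$, and put
\begin{equation}
D=s_1^2-3s_2=\tfrac12\sum_{j<k}(R_j-R_k)^2.
\end{equation}

The frequencies $[udu]_k$, $[uud]_k$ and $[duu]_k$ reduce to $[u]_k$ times $R_k$, $R_{k+1}$ and $R_{k-1}$, and similarly for the flipped words.
Summing them, and reducing $[uuuddd]$ in two ways, we find
\begin{equation}
1-F\equiv s_1,\qquad\xi\eta\equiv s_3. \label{s13}
\end{equation}
Counting the arrivals at $k$ after one step and after two steps, we have
\begin{align}
2\pi_k={}&[u]_{k-1}+[dd]_{k-1}+[d]_{k+1}+[uu]_{k+1}\nonumber\\
&+[ud]_k+[du]_k\nonumber\\
\equiv{}&(1-\pi_k)(1-R_{k+1})+\pi_k(R_k+R_{k-1}),
\end{align}
so that $Z\pi_k\equiv1-R_{k+1}$.
The edge $\{k,k+1\}$ is therefore crossed with the frequency
\begin{equation}
\rho_k=[u]_k+[d]_{k+1}=1-2\pi_{k+2}\equiv(F+2R_k)/Z,
\end{equation}
while stationarity gives $[u]_k-[d]_{k+1}=2m/3$.
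It follows that
\begin{equation}
v\equiv\tfrac14\sum_k\rho_k(3R_k-s_1)\equiv D/Z. \label{vD}
\end{equation}

Next, $[u]_k=[ud]_k+[uud]_k+[uuu]_k$ reduces to $\pi_k(Z[u]_k-R_k-\xi)\equiv0$.
Here $Z[u]_k-R_k\equiv F/2+Zm/3$, so the sum over $k$ gives
\begin{equation}
\xi-\eta\equiv\tfrac23Zm. \label{xieta}
\end{equation}
Combining eqs.~(\ref{s13}) and (\ref{xieta}) with $(1-4F)Z^2+27F^2=4(1-F)^3$, we obtain
\begin{equation}
\Gamma:=\tfrac14+3m^2-F\equiv(s_1^3-27s_3)/Z^2. \label{Gamma}
\end{equation}
Since $R_k\ge0$, the arithmetic-geometric mean inequality and Schur's inequality $s_1^3-4s_1s_2+9s_3\ge0$ yield
\begin{equation}
0\le s_1^3-27s_3\le4s_1D. \label{schur}
\end{equation}

Finally, the six words listed below eq.~(\ref{Udiag}) reduce to $[u]_k$ times the three squares $R_j^2$ and the three products $R_jR_{j+1}$.
Hence the average of $U_n$ over $B$ satisfies
\begin{equation}
\langle\bar U_B\rangle=2\langle D\rangle+O(\theta). \label{UD}
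\end{equation}

\subsection{phase diagram}

The first-order energy is ${\cal E}=v+t(F-\frac14)-gm$.
We minimize it on the set ${\cal N}_0\subset{\cal N}$ where all the polynomials (\ref{gen}) vanish.
On this set, eqs.~(\ref{vD})--(\ref{schur}) and $|\xi-\eta|\le F$ give
\begin{equation}
v\ge0,\quad\gamma(F)v\ge\Gamma,\quad F\ge F_{\rm N}=\frac{4|m|}{3-2|m|},
\end{equation}
where $\gamma(F)=4(1-F)/Z$.

Fix $|m|<1/2$, and put $F_{\rm C}=\frac14+3m^2$, which lies between $F_{\rm N}$ and 1.
For $F\ge F_{\rm C}$ we use $v\ge0$, and the resulting bound on ${\cal E}$ increases with $F$.
For $F_{\rm N}\le F\le F_{\rm C}$ we use
\begin{equation}
v\ge\frac{\Gamma}{\gamma}=\frac{2+F}4-\frac{1-F_{\rm C}}4\Big(\frac3{1-F}-1\Big), \label{concave}
\end{equation}
whose right side is strictly concave in $F$.
Thus ${\cal E}\ge\min({\cal E}_{\rm C},{\cal E}_{\rm N})$, with the end-point values
\begin{align}
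{\cal E}_{\rm C}(m)&=3tm^2-gm,\\
{\cal E}_{\rm N}(m)&=\frac{3(1-2|m|)^2}{8(3-2|m|)}+t\Big(F_{\rm N}-\frac14\Big)-gm.
\end{align}
Equality requires one of the conditions
\begin{equation}
\begin{split}
\text{(C)}\quad&F=F_{\rm C},\quad D=0,\\
\text{(N)}\quad&F=F_{\rm N},\quad4D=(1-F)^2.
\end{split}
\end{equation}
At $|m|=1/2$ we have $F=1$ and $D=0$, and the two branches coincide.
We define ${\cal E}_*$ as the minimum of both branches over $m$.

Both branches are realized by states with $\langle W_n\rangle=0$.
Branch (C) is realized by the spirals\cite{batista}
\begin{equation}
\bigotimes_n\Big(\sqrt{\tfrac12+m}\,|u\rangle+e^{i\varphi}\omega^{\pm n}\sqrt{\tfrac12-m}\,|d\rangle\Big). \label{spiral}
\end{equation}
For branch (N) we use a $3\times3$ matrix product state of the kind found in Ref.~[\cite{bs}].
For $0\le p\le1/2$, give the steps $u$ from the heights $0,1,2$ the amplitudes $1$, $\sqrt{1-p}$, $\sqrt{(1-2p)/(1-p)}$, and the steps $d$ the amplitudes $0$, $\sqrt p$, $-\sqrt{p/(1-p)}$.
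The amplitudes of the three round trips add up to zero, which is eq.~(\ref{rel}).
The configurations form a stationary Markov chain, whose frequencies lie in ${\cal N}_0$ with $(R_0,R_1,R_2)=(p,p,0)$, $\xi=1-2p$ and $\eta=0$.
This gives (N) for every $m\ge0$, and the spin flip gives $m\le0$.
The case $p=1/2$ is the dimer state.
Using these trial states and eq.~(\ref{qV}), we get
\begin{equation}
-C\delta\le e_0\le C\delta^2. \label{e0}
\end{equation}

Let us compare the branches for $0\le g<3t$.
Put $y=3-2m$ and $\lambda=[(3+4g)/(3+12t)]^{1/2}<1$.
Measured from the common value at $m=1/2$, the minimum of ${\cal E}_{\rm C}$ is $-3(1+4t)^2(1-\lambda^2)^2/(64t)$, attained at $m=m_0$.
Measured in the same way, ${\cal E}_{\rm N}$ for $m\ge0$ is
\begin{equation}
\tfrac38(1+4t)(\lambda^2y+4/y-2\lambda^2-2).
\end{equation}
For $\lambda\ge2/3$ its minimum is $-\frac34(1+4t)(1-\lambda)^2$, so (C) is strictly lower exactly when $(1+\lambda)^2>16t/(1+4t)$.
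For $\lambda\le2/3$ its minimum is at $m=0$, and the condition is $g^2>3t(t-\frac12)$.
Both conditions are monotone in $g$, and they agree at $\lambda=2/3$, which the threshold passes at $t=25/44$.
This gives eq.~(\ref{gc}).
For $|g|\ge3t$ both minima are at $|m|=1/2$.
Hence all minimizers are of type (C) with $m=m_0$ in case (a), and of type (N) in case (b).

We can now prove part (b).
In a ground state, eq.~(\ref{e0}) gives $\langle W_n\rangle\le C\delta$, so that $\theta\le C\delta^{1/6}$.
It also gives $\langle{\cal E}\rangle\le{\cal E}_*+o(1)$.
Applying eq.~(\ref{ideal}) to the squares of the polynomials (\ref{gen}), we see that the frequencies concentrate on ${\cal N}_0$ as $\delta\to0$, and hence on the minimizers.
Take $B$ to be made of cells.
Equations (\ref{null}), (\ref{Psum}), (\ref{Pmove}), (\ref{K2}) and (\ref{UD}) then give
\begin{equation}
12\langle\hat\kappa_n\rangle^2\le12\langle K_B^2\rangle=\langle(1-F)^2-4D\rangle+o(1),
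\end{equation}
which tends to zero by (N).

\subsection{lower bound in the chiral region}

From now on we assume case (a).
Put $\xi_0=(\frac12+m_0)^3$, $\eta_0=(\frac12-m_0)^3$ and $F_0=\xi_0+\eta_0=F_{\rm C}(m_0)$.
At $m=m_0$, the concave lower bound on ${\cal E}$ from eq.~(\ref{concave}) is larger at $F_{\rm N}$ than at $F_0$.
Its slope at $F_0$ is therefore negative, which means $t\gamma(F_0)<1$.

Since ${\cal E}-{\cal E}_*=v-t\Gamma+3t(m-m_0)^2$, the results of \S3.1 provide a function $f\equiv0$ such that, on all of ${\cal N}$,
\begin{equation}
{\cal E}-{\cal E}_*+f\ge[1-t\gamma(F)]\frac DZ+3t(m-m_0)^2.
\end{equation}
For $F$ in a small open neighborhood of $F_0$, the right side is at least $c[D+(m-m_0)^2]$.
On the compact remainder of ${\cal N}$, the left side is strictly positive at every point of ${\cal N}_0$.
It becomes strictly positive on the whole remainder if we add to $f$ a large multiple of the sum of the squares of the polynomials (\ref{gen}).
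Thus the bound $c[D+(m-m_0)^2]$ holds everywhere.

By eqs.~(\ref{xieta})--(\ref{schur}), $D+(m-m_0)^2$ in turn controls $(F-F_0)^2$ and $(\xi-\eta-\xi_0+\eta_0)^2$, up to functions $\equiv0$.
For an interval $I$, let $\xi_I$ and $\eta_I$ be the fractions of its triangles in the states $uuu$ and $ddd$, and put
\begin{equation}
\Phi_I=\bar U_I+(\xi_I-\xi_0)^2+(\eta_I-\eta_0)^2.
\end{equation}
Using eqs.~(\ref{null}), (\ref{qV}), (\ref{ideal}) and (\ref{UD}), we arrive at
\begin{equation}
\langle{\cal H}_B\rangle\ge\tfrac32{\cal W}_B+c\delta|B|\langle\Phi_B\rangle-C\delta b\theta.
\end{equation}
Since $\delta^2b^3\le C\delta$, the error term is at most $\frac12{\cal W}_B+C\delta$.

A longer interval is cut into such blocks.
We use $H_n\ge W_n-C\delta$ at the joints, and the convexity of the square for $\Phi_I$.
For every state and every $|I|\ge b$, this gives
\begin{equation}
\langle{\cal H}_I\rangle+C\delta^{4/3}|I|\ge{\cal W}_I+c\delta|I|\langle\Phi_I\rangle. \label{lower}
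\end{equation}

\section{chiral order}

The error in eq.~(\ref{lower}) is extensive, so that bound alone does not exclude a dilute gas of domain walls.
We have to compare a wall with the exact energy $e_0$.

\subsection{boundary energy}

We first prove that, for all $L$,
\begin{equation}
E_L\ge e_0L-C\delta^{2/3}. \label{glue}
\end{equation}
The idea is to bring both ends of an open chain exactly into the spiral form, so that copies of the chain can be joined.

The bound is trivial for $L\le10b$.
It suffices to treat those $L$ at which $e_0L-E_L$ is at least as large as for all shorter lengths.
Let $\psi$ be a ground state of such a chain.
At each end we split off an outer and an inner block of $b$ sites each, and call the remaining interval $I_0$.
By the choice of $L$ and eq.~(\ref{e0}), $E_L\le E_{|I_0|}+4be_0\le E_{|I_0|}+C\delta$.
Applying eq.~(\ref{lower}) to each of the four blocks $B$, we get
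\begin{equation}
\langle{\cal H}_{I_0}\rangle-E_{|I_0|}+{\cal W}\le C\delta,\quad\langle\Phi_B\rangle\le C/b, \label{ends}
\end{equation}
where ${\cal W}$ is the sum of $\langle W_n\rangle$ over the triangles not contained in $I_0$.
The following steps are performed at both ends.

{\it Fixing the phase.}
Let $X_n$ and $Y_n$ be the contractions of the triangle $n$ with $\langle uuu|$ and $\langle ddd|$.
Let $\sigma$ be the average of $X_k^\dagger Y_k$ over the outer block.
For $n$ in the inner block and $k$ in the outer one, the two loops can be interchanged by $O(b)$ exchanges (\ref{exch}).
Hence $\|(Y_nX_k-X_nY_k)\psi\|^2\le Cb{\cal W}\le C/b$.
We multiply this vector by $X_k^\dagger$ or $Y_k^\dagger$, average over $k$ and use eq.~(\ref{ends}), to obtain
\begin{equation}
\begin{split}
\|(\xi_0Y_n-\sigma X_n)\psi\|^2&\le C/b,\\
\|(\eta_0X_n-\sigma^\dagger Y_n)\psi\|^2&\le C/b.
\end{split}\label{XY}
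\end{equation}

Write $\sigma=\sigma_1+i\sigma_2$ with Hermitian $\sigma_1,\sigma_2$, so that $\|[\sigma_1,\sigma_2]\|\le C/b$.
We measure $\sigma$ with the operators
\begin{equation}
M_\zeta={\bf 1}(\sigma_2=\zeta_2)\,(b/\pi)^{1/4}e^{-b(\sigma_1-\zeta_1)^2/2},
\end{equation}
where $\zeta=\zeta_1+i\zeta_2$.
With $\sum_\zeta$ denoting the integral over $\zeta_1$ and the sum over $\zeta_2$, we have $\sum_\zeta M_\zeta^\dagger M_\zeta=1$ and
\begin{equation}
\sum_\zeta\|M_\zeta(\sigma_j-\zeta_j)\psi\|^2\le C/b,\quad j=1,2.
\end{equation}
For $j=1$ this is the Gaussian variance.
For $j=2$ only the commutator of $\sigma_2$ with the Gaussian contributes.
It is bounded by Plancherel's theorem in $\zeta_1$ and $\|[e^{is\sigma_1},\sigma_2]\|\le C|s|/b$.

After summation over $\zeta$, eq.~(\ref{XY}) thus holds with $\psi$ replaced by $M_\zeta\psi$ and $\sigma$ by $\zeta$.
Put $X'_n=X_n/\sqrt{\xi_0}$, $Y'_n=e^{-i\arg\zeta}Y_n/\sqrt{\eta_0}$ and $a=|\zeta|/\sqrt{\xi_0\eta_0}$.
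The two operators are then proportional to $Y'_n-aX'_n$ and $X'_n-aY'_n$.
Their difference is $(1+a)G_n$, where $G_n=Y'_n-X'_n$.
Together with eq.~(\ref{ends}), this gives
\begin{equation}
\sum_\zeta\sum_n\langle M_\zeta\psi|W_n+U_n+G_n^\dagger G_n|M_\zeta\psi\rangle\le C, \label{parent}
\end{equation}
where $n$ runs over the terms supported in the inner block.

{\it Projection on spirals.}
Six of the spirals (\ref{spiral}) are annihilated by all $W_n$, $U_n$ and $G_n$, namely those with $m=m_0$ and $e^{3i\varphi}=e^{i\arg\zeta}$.
Their mutual overlaps decay exponentially with the length.

On a sufficiently long segment they span the common kernel.
To see this, we reduce words by eq.~(\ref{zmove}), $z\bar z=\bar zz=0$ and $ddd\propto uuu$.
The last relation lets us assume that both letters occur.
Since $ud$ and $du$ are combinations of $z$ and $\bar z$, every word is then a combination of terms $zw$ and $\bar zw$.
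In $zw$, a factor $\bar z$ inside $w$ gives zero, so the letters of $w$ commute up to a phase.
We can thus order them and leave at most two letters $d$.
The same holds for $\bar zw$, so at most six amplitudes are independent.

Let $\Pi_T$ project onto the span of these spirals on an interval $T$, which consists of at least two segments of a large fixed length $l$.
The martingale method\cite{nachtergaele} gives
\begin{equation}
1-\Pi_T\le C\sum_{T}(W_n+U_n+G_n^\dagger G_n). \label{gap}
\end{equation}
Explicitly, let $\Pi_j$ refer to the first $j$ segments, with $\Pi_0=1$, and let $\Pi'_j$ refer to the segments $j$ and $j+1$.
Put $\Theta_j=\Pi_j-\Pi_{j+1}$.
The near orthogonality of the spirals implies $\|\Theta_j\Pi'_j\|=\|\Pi_j\Pi'_j-\Pi_{j+1}\|\le1/4$ for large $l$.
Moreover $\Theta_j\Pi'_j=\Theta_j\Pi'_j(\Theta_{j-1}+\Theta_j)$.
For any vector $\Psi$ we therefore have
\begin{equation}
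\|\Theta_j\Psi\|\le\|(1-\Pi'_j)\Psi\|+\tfrac14\|\Theta_{j-1}\Psi\|+\tfrac14\|\Theta_j\Psi\|.
\end{equation}
Summing the squares and using $\Theta_0\le1-\Pi'_1$, we get $1-\Pi_T\le8\sum_j(1-\Pi'_j)$.
Each term acts on only $2l$ sites, where the kernels agree, so eq.~(\ref{gap}) follows.
The constant is independent of $\zeta$ by the U(1) symmetry.

We divide the inner block into a large but fixed number of such intervals.
By eqs.~(\ref{parent}) and (\ref{gap}), there is one of them, $T$, with $|T|\ge cb$ and $\sum_\zeta\|(1-\Pi_T)M_\zeta\psi\|^2\le1/4$.
We mark the objects at the other end with a prime, and put $\Psi=M_\zeta M'_{\zeta'}\psi$.
Let $Q_\Omega$ project onto the spiral $\Omega$ on $T$.
Since $\Pi_T\le2\sum_\Omega Q_\Omega$, we find
\begin{equation}
\sum_{\zeta,\zeta',\Omega,\Omega'}\|Q_\Omega Q'_{\Omega'}\Psi\|^2\ge\tfrac18. \label{success}
\end{equation}

{\it Smooth cutoff.}
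We remove the sites beyond $T$ and $T'$ from the chain, keeping them as a purification.
Number the sites from the new end, and let $Q_i$ project the first $i$ sites onto $\Omega$.
Define
\begin{equation}
A=\frac1{|T|-1}\sum_{i=2}^{|T|}Q_i.
\end{equation}
Then $Q_\Omega\le A\le1$, these operators commute, and $A$ puts the first two spins exactly in the state $\Omega$.

The projector $W_n$ commutes with $Q_i$ for $i<n$ and annihilates it for $i\ge n+2$.
For the two remaining values of $i$, $W_nQ_i=W_n(Q_i-Q_{n+2})$.
As the differences $Q_i-Q_{i+1}$ are mutually orthogonal projectors, we get
\begin{equation}
\sum_n\|W_nA\Psi\|^2\le2\sum_n\|W_n\Psi\|^2+Cb^{-2}\|\Psi\|^2,
\end{equation}
summed over the remaining triangles at this end which are not contained in $I_0$.
The contraction $A'$ commutes with these $W_n$.
The nonnegative operator ${\cal H}_{I_0}-E_{|I_0|}$ commutes with $A$, $A'$ and the measurements.
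The terms of order $\delta$ outside $I_0$ have total norm at most $C\delta b$.

By eqs.~(\ref{ends}) and (\ref{success}), some choice of $\zeta,\zeta',\Omega,\Omega'$ therefore gives a normalized state proportional to $AA'\Psi$ with energy at most
\begin{equation}
E_{|I_0|}+C(\delta+b^{-2}+\delta b)\le E_L+C\delta^{2/3}.
\end{equation}
It lives on $L'$ sites, with $L-4b\le L'\le L$.

{\it Joining.}
We place copies of this state one after another.
Each copy is complex conjugated if necessary and rotated about the $z$ axis, so that the four spins around every joint form a spiral.
Neither operation changes the energy of a copy.
The two triangles at a joint have $\langle W_n\rangle=0$ and cost at most $C\delta$.
Hence $e_0L'\le E_L+C\delta^{2/3}$, which proves eq.~(\ref{glue}).

We now introduce the excess energy
\begin{equation}
{\cal X}_I=\delta^{-1/2}({\cal H}_I-e_0|I|).
\end{equation}
For a subinterval $B\subset I$, we apply eq.~(\ref{glue}) to the two components of $I\setminus B$ and obtain
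\begin{equation}
{\cal X}_B\le{\cal X}_I+C\delta^{1/6}, \label{mono}
\end{equation}
however long $I$ is.

\subsection{domain wall}

All intervals below consist of cells.
Let $\ell=\lceil\delta^{-1/2}\rceil$.
For an interval $B$ of $\ell$ or $2\ell$ cells, we claim that
\begin{equation}
(K_B^2-\kappa_0^2)^2\le C\delta^{-1/2}{\cal H}_B+C'\delta^{1/3}. \label{wall}
\end{equation}
Given a state, put $\beta=\delta^{-1/2}\langle{\cal H}_B\rangle+C\delta^{1/3}$ with a large $C$.
By eq.~(\ref{lower}), the quantities $|B|{\cal W}_B$, $\langle\Phi_B\rangle$ and $1/|B|$ are all $O(\beta)$.
Equations (\ref{null}) and (\ref{Psum}) then give
\begin{equation}
\|(p^++p^--1+F_0)\psi\|^2\le C\beta.
\end{equation}
Next we expand $\|p^\pm p^\mp\psi\|^2$ as an average over four cells.
Coinciding cells contribute $O(1/|B|)$.
Every other term is a product of commuting positive operators, and is at most $4\langle P^+_iP^-_j\rangle$ for two of its cells.
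By eq.~(\ref{Pmove}), $\|p^\pm p^\mp\psi\|^2\le C\beta$.
Since $12\kappa_0^2=(1-F_0)^2$, eq.~(\ref{K2}) now gives eq.~(\ref{wall}).

Fix $0<\epsilon<\kappa_0/5$.
Let $B$ consist of $\nu$ consecutive blocks of $\ell$ cells, with the commuting chiralities $K_1,\dots,K_\nu$.
Suppose that all the $K_j$ and all the $(K_j+K_{j+1})/2$ have modulus within $\epsilon$ of $\kappa_0$.
Then their signs agree, and $|K_B|\ge\kappa_0-\epsilon$.
Otherwise, one of the corresponding left sides of eq.~(\ref{wall}) is at least $\epsilon^2\kappa_0^2$.

The single and double blocks form three families of disjoint intervals.
By eq.~(\ref{lower}), the sum of the Hamiltonians in each family is at most ${\cal H}_B+C\nu\delta^{5/6}$.
We sum eq.~(\ref{wall}) and use eqs.~(\ref{e0}) and (\ref{mono}).
For every $I\supset B$, this gives
\begin{equation}
|K_B|+\Lambda{\cal X}_I\ge\kappa_0-\epsilon-C\Lambda\nu\delta^{1/6}. \label{start}
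\end{equation}
It is important that $\Lambda=C\epsilon^{-2}\ge1$ does not depend on $\nu$.

\subsection{long-range order}

We extend eq.~(\ref{start}) to arbitrary lengths by doubling.
Fix $I$, and let $\mu(N)$ be the minimum, over the intervals $B\subset I$ of $N$ cells, of the lowest eigenvalue of $|K_B|+\Lambda{\cal X}_I$.

Let $B$ have $2N$ cells, and let $K^{(0)},\dots,K^{(N)}$ be the chiralities of its successive windows of $N$ cells.
For $4/N\le a\le1$ we define the commuting operators
\begin{equation}
w_s=\max(0,a-|K^{(s)}-K_B|),\quad\chi_s=\frac{w_s}{(\sum_jw_j^2)^{1/2}}.
\end{equation}
We have $K_B=(K^{(0)}+K^{(N)})/2$ and $|K^{(s+1)}-K^{(s)}|\le1/N$.
In every joint eigenstate, some $K^{(s)}$ is thus within $1/N$ of $K_B$, and $\sum_jw_j^2\ge ca^3N$.
Changing the state of one cell changes each $w_s$ by $O(1/N)$.
It therefore changes the unit vector $(\chi_s)$ by a squared length of at most $C/(a^3N^2)$.

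Each $H_n$ acts on two cells, and only $O(N)$ of these terms touch $B$.
The IMS localization formula\cite{ims}
\begin{equation}
{\cal H}_I=\sum_s\chi_s{\cal H}_I\chi_s+\tfrac12\sum_s[\chi_s,[\chi_s,{\cal H}_I]]
\end{equation}
thus has a last term of norm at most $C/(a^3N)$.
On the support of $\chi_s$ we have $|K_B|\ge|K^{(s)}|-a$.
Consequently,
\begin{equation}
\mu(2N)\ge\mu(N)-a-\frac{C\Lambda\ell}{a^3N}.
\end{equation}

For $N=2^j\nu\ell$ we choose $a=(2^j\nu)^{-1/4}$.
The losses are then summable over $j$, with a total of at most $C\Lambda\nu^{-1/4}$.
We first take $\nu$ so large that this is below $\epsilon$, and then take $\delta$ small in eq.~(\ref{start}).
For every $j\ge0$ and every interval $I$ of $2^j\nu\ell$ cells, we obtain
\begin{equation}
{\cal H}_I-e_0|I|\ge\frac{\delta^{1/2}}\Lambda\big(\kappa_0-3\epsilon-|K_I|\big). \label{main}
\end{equation}

In a ground state of the infinite chain, the left side has the expectation value $-2e_0=O(\delta)$.
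For small $\delta$ we thus have $\langle|K_I|\rangle\ge\kappa_0-4\epsilon$ on arbitrarily long intervals.
By eqs.~(\ref{null}) and (\ref{Psum}), $K_I$ differs from the average of $\hat\kappa_n$ over all bonds by $O(\delta+1/|I|)$ in mean square.
The limit over $L$ in eq.~(\ref{lro}) exists by the mean ergodic theorem, and it is therefore at least $(\kappa_0-5\epsilon)^2$.

An extremal ground state is ergodic, and there this limit equals $\langle\hat\kappa_n\rangle^2$.
Complex conjugation reverses $\langle\hat\kappa_n\rangle$, so $\kappa_1\ge\kappa_0-5\epsilon$.

Conversely, let $B$ have $\ell$ cells.
By translation invariance and convexity, both $\langle\hat\kappa_n\rangle^2$ and the limit over $L$ are at most $\langle K_B^2\rangle$.
By eqs.~(\ref{e0}) and (\ref{wall}), this is at most $\kappa_0^2+C\delta^{1/6}$.
Since $\epsilon$ is arbitrary, part (a) is proved.

\section{summary and discussion}

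We have proved vector chiral long-range order, and the cusp (\ref{cusp}), for the $S=1/2$ zigzag chain in an open region of $(J_2/J_1,\Delta,h)$.
Near $J_2/J_1=1/2$ and $\Delta=-1/2$, the region at zero field is asymptotically the wedge
\begin{equation}
0<\Delta+\tfrac12<J_2/J_1-\tfrac12,
\end{equation}
in which $\kappa_1\to\sqrt3/8$.
For $t>1/2$ the order appears in the field range $g_c(t)<|g|<3t$.
The proof rests on two energy scales.
A domain wall costs at least $c\,\delta^{1/2}$, whereas cutting and rejoining the chain costs at most $C\delta^{2/3}$.

The limiting order parameter jumps at $g_c$.
The origin of the jump is the concavity of eq.~(\ref{concave}), which rules out minimizers between the chiral and non-chiral branches.
This resembles the abrupt disappearance of the chirality reported for the Heisenberg chain in Ref.~[\cite{okunishi}].

Several questions remain open.
The theorem does not reach the XY and Heisenberg chains, $\Delta=0$ and $1$, and we have not estimated how small $\delta$ must be.
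Part (b) shows that $\kappa_1$ tends to zero, but not that it vanishes at fixed $\delta$.
Accordingly, the discontinuity is established only in the limit $\delta\to0$.
The expected Tomonaga-Luttinger behavior of the spin correlations in the ordered region is also left unproved.

\end{document}
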